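\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,enumitem,natbib,tabularx,tikz}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}{Example}
\newenvironment{proofof}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof of #1.}]}{\hfill$\square$\end{trivlist}}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bV}{\mathbf{V}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bO}{\mathbf{O}}\newcommand{\bF}{\mathbf{F}}\newcommand{\bK}{\mathbf{K}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}\newcommand{\bo}{\mathbf{o}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cD}{\mathcal{D}}
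\newcommand{\sto}{\mathrel{{\bullet}\mkern-4mu{\rightarrow}}}   % any mark, arrowhead
\newcommand{\sfrom}{\mathrel{{\leftarrow}\mkern-4mu{\bullet}}}  % arrowhead, any mark
\newcommand{\circto}{\mathrel{{\circ}\mkern-3mu{\rightarrow}}}
\newcommand{\circcirc}{\mathrel{{\circ}\mkern-3mu{-}\mkern-3mu{\circ}}}
\newcommand{\circany}{\mathrel{{\circ}\mkern-3mu{-}\mkern-3mu{\bullet}}}
\DeclareMathOperator{\An}{An}\DeclareMathOperator{\De}{De}\DeclareMathOperator{\Pa}{Pa}
\DeclareMathOperator{\Forb}{Forb}\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of the Generalized Adjustment Criterion for Markov Equivalence Classes of Ancestral Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Perkovi\'c, Textor, Kalisch and Maathuis that the generalized adjustment criterion characterizes adjustment sets in directed acyclic graphs (DAGs), maximal ancestral graphs (MAGs), and the graphs that describe their Markov equivalence classes (CPDAGs and PAGs). Exposures and responses are arbitrary node sets, and no earlier adjustment criterion is assumed. For soundness, we follow one object, a biasing walk, from a DAG to its MAG and on to the equivalence class, where a single minimization turns it into an open definite status path. If there is no such walk, the adjustment formula follows from one d-separation. For completeness, two kinds of Gaussian counterexample suffice. The do-calculus and moralization are not used.
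\end{abstract}

\noindent\textbf{Keywords:} covariate adjustment, causal effects, ancestral graphs, Markov equivalence, walks

\section{Introduction}\label{sec:intro}

A causal effect is often estimated by conditioning on a set of covariates and then averaging over them. Whether this gives the right answer depends on the causal structure, since a covariate can remove bias but can also create it. Graphical criteria settle the question, even when some variables are hidden and the graph is known only up to Markov equivalence.

The back-door criterion of \citet{pearl93} is a sufficient condition for DAGs. \citet{shpitser10} proposed a necessary and sufficient one, and \citet{zander14,zander19} carried it over to MAGs. \citet{maathuis15} found a sufficient condition that also applies to CPDAGs and PAGs. Finally, \citet{perkovic15,perkovic18} showed that their generalized adjustment criterion is sound and complete for all four classes. This result, Theorem~5 of \citet{perkovic18}, is our subject.

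Its existing proof has three layers. DAGs are treated in Appendix~E of \citet{perkovic18}. MAGs are covered by quoting a theorem of van der Zander et al., developed over about ten pages in \citet[Section~9]{zander19}. Equivalence classes are treated in Appendix~B of \citet{perkovic18}, partly by describing how to modify two proofs in the thesis of \citet{zhang06}. In later work, \citet{henckel24} derive from the criterion a version in terms of walks for DAGs and CPDAGs, and \citet{zhao24} studies adjustment in a single graph with an algebra of walks. \citet{chen26} obtain an adjustment criterion within a general theory of PAGs with input and selection variables. We are not aware of an earlier simplification of the proof of the full theorem.

\begin{table}[t]
\centering\small
\begin{tabularx}{\textwidth}{|l|X|X|}
\hline
Step & \citet{perkovic18} & This paper\\ \hline
DAGs, soundness & Enlargement of the covariate set, seven auxiliary claims, do-calculus, generalized back-door criterion & One d-separation and one factorization (Lemma~\ref{lem:dagsound})\\ \hline
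DAGs, completeness & Five cases & Two cases (Lemma~\ref{lem:dagcomplete})\\ \hline
MAGs & Quoted & Proved (Lemmas~\ref{lem:latent} and~\ref{lem:magcomplete})\\ \hline
Classes, blocking & Three auxiliary lemmas on top of two proofs of \citet{zhang06} & One walk of minimum weight (Lemma~\ref{lem:class})\\ \hline
Classes, amenability & Case analysis with FCI orientation rules & Orientation from two nodes at once (Lemma~\ref{lem:transfer})\\ \hline
\end{tabularx}
\caption{The steps of the existing proof and their replacements.}
\label{tab:compare}
\end{table}

In this paper we replace all three layers; see Table~\ref{tab:compare}. Much of the difficulty in the existing proof comes from keeping a path proper, non-causal and open while it is being modified. We use walks instead. For the walks that matter, being non-causal depends on the first edge alone, so only changes to that edge need attention. One elementary rerouting step (Lemma~\ref{lem:shortcut}) then serves three purposes. It yields definite status, it shows that colliders have descendants among the covariates in the PAG itself, and it shows that an invisible edge can be confounded.

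We import only general facts about graphical models, all of which the existing proof also relies on. They are stated in Theorems~\ref{thm:basic} and~\ref{thm:orient}. The second, on the circle marks of a CPDAG or PAG, is needed only in the last step of the completeness proof. Ideas taken from earlier work are credited next to the proofs that use them. As in the original theorem, there are no selection variables.

\section{Preliminaries}\label{sec:prelim}

Our conventions agree with those of \citet{perkovic18}, extended from paths to walks.

\textbf{Nodes and edges.} Graphs are finite, with at most one edge between two nodes. An edge is one of $\to$, $\leftrightarrow$, $\circto$ and $\circcirc$, so each of its ends carries a tail, an arrowhead or a circle. The symbol $\bullet$ denotes an unspecified mark. An edge is \emph{into} a node where it has an arrowhead and \emph{out of} a node where it has a tail. A \emph{mixed graph} has no circles.

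\textbf{Walks and paths.} A \emph{walk} $p=\langle V_0,\dots,V_n\rangle$ is a sequence of nodes whose consecutive entries are adjacent. It is a \emph{path} if no node is repeated. Its part from $V_i$ to $V_j$ is written $p(V_i,V_j)$. A walk is into or out of an endpoint if its edge at that end is. It is \emph{directed}, or \emph{causal}, if all its edges are $V_i\to V_{i+1}$. It is \emph{possibly directed} if none is $V_i\sfrom V_{i+1}$, and \emph{non-causal} otherwise. A walk from a set $\bX$ is \emph{proper} if no entry after the first lies in $\bX$.

\textbf{Ancestral relationships.} If $A\to B$, then $A$ is a \emph{parent} of $B$. If a (possibly) directed path of length $\ge0$ leads from $A$ to $B$, then $A$ is a \emph{(possible) ancestor} of $B$ and $B$ a \emph{(possible) descendant} of $A$. We write $\Pa$, $\An$ and $\De$ for the parents, ancestors and descendants of a node or set. A set $\bK$ is \emph{ancestral} if $\An(\bK)=\bK$.

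\textbf{Colliders and definite status.} An interior entry $V_i$ of a walk is a \emph{collider} if $V_{i-1}\sto V_i\sfrom V_{i+1}$. In a mixed graph, the other interior entries are \emph{non-colliders}. Two visits to a node may differ in this \emph{status}. A path is \emph{unshielded} if $V_{i-1}$ and $V_{i+1}$ are non-adjacent for all $i$. On a path in any graph, $V_i$ is a \emph{definite non-collider} if one of the two marks at $V_i$ is a tail, or if both are circles and $V_{i-1}$, $V_{i+1}$ are non-adjacent. Colliders and definite non-colliders are of \emph{definite status}, and a path is of definite status if all its interior nodes are.

\textbf{Open walks and separation.} A walk in a mixed graph, or a definite status path in any graph, is \emph{open} (m-connecting) given $\bS$ if its (definite) non-colliders are outside $\bS$ and its colliders are in $\An(\bS)$. Otherwise it is \emph{blocked}. An open walk is \emph{strict} if its colliders are in $\bS$ itself. In a mixed graph, $\bS$ \emph{separates} two nodes outside $\bS$ if it blocks every path between them. This is m-separation, or d-separation in a DAG.

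\textbf{Causal DAGs.} A \emph{DAG} has only directed edges and no directed cycle. A density $f$ is \emph{consistent} with a causal DAG if $f(\mathbf v)=\prod_V f(v\mid \mathrm{pa}(v))$. Under the intervention $do(\bx)$, the variables outside $\bX$ have the density
\begin{equation}\label{eq:trunc}
\prod_{V\notin\bX} f(v\mid \mathrm{pa}(v)),
\end{equation}
with $\bX$ held at $\bx$ \citep{pearl09}.

\textbf{Maximal ancestral graphs.} A mixed graph is \emph{ancestral} if, for adjacent $A$ and $B$,
\begin{equation}\label{eq:anc}
A\to B \quad\Longleftrightarrow\quad A\in\An(B).
\end{equation}
This says that there are no directed or almost directed cycles. Such a graph is a \emph{MAG} if any two non-adjacent nodes are separated by some set. As a graph, every DAG is a MAG.

Let the nodes of a mixed graph be divided into observed nodes $\bV$ and latent nodes, possibly none. A walk between observed nodes is \emph{inducing} if its non-colliders are latent and each collider is an ancestor of an endpoint. The \emph{MAG of a DAG} $\cD$ has node set $\bV$. Two nodes are adjacent in it if an inducing path joins them in $\cD$, and the marks follow \eqref{eq:anc} with ancestors taken in $\cD$ \citep{richardson02,zhang08a}. The observed nodes of a directed path in $\cD$ therefore form a directed path in its MAG, and the two graphs have the same ancestral relations on $\bV$.

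\textbf{Markov equivalence.} Two DAGs, or two MAGs, are \emph{Markov equivalent} if they have the same separations. They then have the same adjacencies. The \emph{CPDAG} (\emph{PAG}) $\cG$ of an equivalence class of DAGs (MAGs) has these adjacencies. It shows every mark on which the whole class agrees, and a circle elsewhere. We call the graphs in the class the \emph{members} of $\cG$. A DAG or MAG is its own only member. A DAG or CPDAG \emph{represents} its members. A MAG or PAG \emph{represents} every DAG, with any number of latent nodes, whose MAG is a member.

\textbf{Visible and invisible edges.} A \emph{witness} for an edge $U\to W$ is a walk
\begin{equation}\label{eq:witness}
U_0\sto U_1\leftrightarrow\dots\leftrightarrow U_k=U,\qquad k\ge1,
\end{equation}
in which $U_1,\dots,U_k$ are parents of $W$ and $U_0$ is not adjacent to $W$. A directed edge of a MAG or PAG is \emph{visible} if it has a witness in that graph, and \emph{invisible} otherwise. A shortest witness is a path, so this is the usual definition \citep{zhang08a}. In a graph interpreted as a DAG or CPDAG, every directed edge counts as visible.

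\section{The Generalized Adjustment Criterion}\label{sec:main}

From now on, $\cG$ is a causal DAG, CPDAG, MAG or PAG, and $\bX,\bY,\bZ$ are pairwise disjoint sets of its nodes, with $\bX$ and $\bY$ non-empty. All notions below are relative to $(\bX,\bY)$. Walks are open, strict or blocked given $\bZ$ unless another set is named. A \emph{proper causal path} always runs from $\bX$ to $\bY$. Definitions~\ref{def:adj}--\ref{def:gac} are those of \citet{perkovic18}.

\begin{definition}[Adjustment set]\label{def:adj}
$\bZ$ is an adjustment set in $\cG$ if, for every DAG $\cD$ represented by $\cG$ and every density $f$ consistent with $\cD$,
\begin{equation}\label{eq:adj}
f(\by\mid do(\bx))=\int f(\by\mid\bx,\bz)f(\bz)\,d\bz .
\end{equation}
For $\bZ=\emptyset$ the right-hand side means $f(\by\mid\bx)$.
\end{definition}
As usual, the conditional density in \eqref{eq:adj} is taken to be well defined, and integrals are sums for discrete variables.

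\begin{definition}[Amenability]
$\cG$ is amenable if the first edge of each proper possibly directed path from $\bX$ to $\bY$ is a visible edge out of $\bX$.
\end{definition}

\begin{definition}[Forbidden set]
$\Forb(\cG)$ consists of the possible descendants of those nodes outside $\bX$ that lie on a proper possibly directed path from $\bX$ to $\bY$.
\end{definition}

\begin{definition}[Generalized adjustment criterion]\label{def:gac}
$\bZ$ satisfies the criterion in $\cG$ if the following hold.
\begin{description}[itemsep=1pt]
\item[(Amenability)] $\cG$ is amenable.
\item[(Forbidden set)] $\bZ\cap\Forb(\cG)=\emptyset$.
\item[(Blocking)] $\bZ$ blocks every proper definite status non-causal path from $\bX$ to $\bY$ in $\cG$.
\end{description}
\end{definition}

\begin{theorem}[\citealp{perkovic18}]\label{thm:main}
Let $\cG$ be a causal DAG, CPDAG, MAG or PAG. Then $\bZ$ is an adjustment set in $\cG$ if and only if it satisfies the generalized adjustment criterion in $\cG$.
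\end{theorem}

\citet[Section~3]{perkovic18} motivate the forbidden set informally by means of non-causal walks. We base the proof on such walks.

\begin{definition}[Biasing walk]
A biasing walk in a DAG or MAG is an open proper walk from $\bX$ to $\bY$ that is not directed.
\end{definition}

\subsection{Examples}

Two small graphs show the main mechanisms. In both, $\bX=\{X\}$, $\bY=\{Y\}$ and $\bZ=\{Z\}$.

\begin{example}\label{ex:dag}
Consider the DAG with edges $X\to W\to Y$ and $W\to Z$. It has no non-causal path from $X$ to $Y$, but $X\to W\to Z\leftarrow W\to Y$ is a biasing walk. Let each variable be the sum of its parents and an independent centered Gaussian error, of variance $t$ for $X$ and $W$ and variance $1$ otherwise. The effect of $X$ on $Y$ is $1$, whereas regressing $Y$ on $X$ and $Z$ gives $X$ the coefficient $1/(1+t)$. Letting $t$ grow will handle every violation of the forbidden set condition in a DAG.
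\end{example}

\begin{example}
Add an edge $U\to X$ to Example~\ref{ex:dag} and make $W$ latent. The MAG has the edges $U\to X\to Y$ and $X\to Z\leftrightarrow Y$. The node $Z$ is forbidden in the DAG but not in the MAG, so the conditions of Definition~\ref{def:gac} do not transfer one by one. The biasing walk does transfer: it becomes $X\to Z\leftrightarrow Y$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

Each direction takes three steps. The two lemmas on DAGs are proved in Appendix~\ref{app:dag} and the other four in Appendix~\ref{app:main}. The first three give soundness.

\begin{lemma}\label{lem:class}
Let $\cG$ be amenable and $\bZ\cap\Forb(\cG)=\emptyset$. If some member of $\cG$ contains a biasing walk, then the blocking condition fails in $\cG$.
\end{lemma}

\begin{lemma}\label{lem:latent}
Let $\cM$ be the MAG of a DAG $\cD$. Assume that $\cM$ is amenable and that its proper causal paths avoid $\bZ$. If $\cD$ contains a strict biasing walk, then $\cM$ contains a biasing walk.
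\end{lemma}

\begin{lemma}\label{lem:dagsound}
If a DAG $\cD$ contains no strict biasing walk and its proper causal paths avoid $\bZ$, then $\bZ$ is an adjustment set in $\cD$.
\end{lemma}

The next three give completeness.

\begin{lemma}\label{lem:dagcomplete}
An adjustment set in a DAG satisfies the criterion in that DAG.
\end{lemma}

\begin{lemma}\label{lem:magcomplete}
An adjustment set in a MAG satisfies the criterion in that MAG.
\end{lemma}

\begin{lemma}\label{lem:transfer}
If $\bZ$ satisfies the criterion in every member of a CPDAG or PAG $\cG$, then it satisfies the criterion in $\cG$.
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:main}}
Let $\bZ$ satisfy the criterion in $\cG$. A directed path in a member is possibly directed in $\cG$, and a visible edge of $\cG$ is visible in every member. So every member is amenable and its proper causal paths avoid $\bZ$. By Lemma~\ref{lem:class}, no member contains a biasing walk.

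Let $\cD$ be a DAG represented by $\cG$. If $\cG$ is a DAG or CPDAG, then $\cD$ is a member, and Lemma~\ref{lem:dagsound} gives \eqref{eq:adj}. Otherwise the MAG $\cM$ of $\cD$ is a member, and $\cD$ has no strict biasing walk by Lemma~\ref{lem:latent}. A proper causal path in $\cD$ avoids $\bZ$, because its observed nodes form a proper causal path in $\cM$. Again Lemma~\ref{lem:dagsound} gives \eqref{eq:adj}.

Conversely, an adjustment set in $\cG$ is an adjustment set in every member. It satisfies the criterion in every member by Lemma~\ref{lem:dagcomplete} or~\ref{lem:magcomplete}, and hence in $\cG$ by Lemma~\ref{lem:transfer}.
\end{proofof}

\section{Discussion}

The proof shows how little soundness depends on the structure of equivalence classes. Lemma~\ref{lem:class} uses only that the members are Markov equivalent and that $\cG$ shows exactly the marks they share. Definition~\ref{def:gac}, read literally, therefore remains sufficient for adjustment when the members are any non-empty set of Markov equivalent MAGs, for instance those compatible with some background knowledge. Our completeness argument uses the whole class through Theorem~\ref{thm:orient}, and we make no claim of necessity in that wider setting.

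\section*{Appendix}
\appendix

\section{Preliminaries}\label{app:prelim}

We use the following two theorems without proof.

\begin{theorem}\label{thm:basic}\leavevmode
\begin{enumerate}
\item If $\bS$ separates every node of $\mathbf A$ from every node of $\mathbf B$ in a DAG, then $\mathbf A$ and $\mathbf B$ are independent given $\bS$ under every consistent density \citep{lauritzen90}.
\item In a MAG, with all nodes observed, the endpoints of an inducing path are adjacent \citep[Theorem~4.2 and Corollary~4.3]{richardson02}.
\end{enumerate}
\end{theorem}

A \emph{circle component} of $\cG$ is a connected component of the graph that keeps all nodes of $\cG$ but only its $\circcirc$ edges.

\begin{theorem}\label{thm:orient}
\textup{(\citealp{meek95a}; \citealp[Lemma~A.1 and Theorem~2]{zhang08b}; see \citealp[Lemma~7.6]{maathuis15})}
Let $\cG$ be a CPDAG or PAG.
\begin{enumerate}
\item If $A\sto B\circany C$ is in $\cG$, then $A\sto C$ is in $\cG$.
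\item Turning every $\circto$ into $\to$ and orienting each circle component as a DAG without unshielded colliders produces a member of $\cG$. Each component has such an orientation in which a prescribed node receives no arrowhead.
\end{enumerate}
\end{theorem}

We call a member obtained as in (ii) \emph{rooted at} $V$ if $V$ receives no new arrowhead. We may prescribe one root in each circle component.

Three elementary tools follow. The first is standard \citep[cf.][]{koster02}. The other two are forms of the discriminating path arguments of \citet{zhang06} and \citet[Lemmas~2.2, 3.9 and~3.10]{ali09}.

\begin{lemma}[Walks and paths]\label{lem:walk}
Let $A\ne B$ be nodes and $\bS$ a node set in a DAG or MAG.
\begin{enumerate}
\item Let $\bK$ be ancestral. If a walk from $A$ to $B$ has its non-colliders outside $\bS$ and its colliders in $\bK$, then some subsequence is a path from $A$ to $B$ with these two properties. If the walk does not return to $A$, the path has the same first edge.
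\item If $A,B\notin\bS$, then an open path, an open walk and a strict walk between them, given $\bS$, either all exist or all fail to exist.
\end{enumerate}
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:walk}}
(i) Keep the part from the last visit to $A$ until the next visit to $B$. While some node $V$ is visited twice, cut out the loop between the two visits. If $V$ is now a non-collider, then so was one of the visits, and $V\notin\bS$. If $V$ is now a collider, then either the first visit was one, or the loop starts out of $V$. In the latter case the loop, which is not a directed cycle, contains a collider that descends from $V$. In both cases $V\in\bK$.

(ii) A strict walk is open, and (i) with $\bK=\An(\bS)$ turns an open walk into an open path. An open path becomes a strict walk if, at each collider outside $\bS$, we go down a shortest directed path to $\bS$ and back.
\end{proofof}

\begin{lemma}[Rerouting]\label{lem:shortcut}
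In a DAG or MAG, let $p=\langle V_0,\dots,V_k\rangle$, $k\ge1$, be a path into $V_k$, and let $V_k\to W$. Let $j\in\{0,\dots,k-1\}$ be smallest such that $V_{j+1},\dots,V_{k-1}$ are colliders on $p$ and parents of $W$. Then either
\begin{enumerate}
\item $p(V_j,V_k)$ is a witness for $V_k\to W$, or
\item there is an edge $V_j\sto W$ and, if $j>0$, the status of $V_j$ on the walk $\langle V_0,\dots,V_j,W\rangle$ is the same as on $p$.
\end{enumerate}
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:shortcut}}
Since $V_j\sto V_{j+1}\to W$, we have $W\notin\An(V_j)$ by \eqref{eq:anc}. If $V_j$ and $W$ are non-adjacent, (i) holds. Otherwise $V_j\sto W$. Let $j>0$. If $V_j$ is a collider on $p$, it is not a parent of $W$ by the choice of $j$, so it stays a collider. If it is a non-collider, then $V_{j-1}\leftarrow V_j$ or $V_j\to V_{j+1}$. The latter implies $V_j\to W$, so in both cases it stays a non-collider.
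\end{proofof}

Call a witness in a member of $\cG$ \emph{firm} if all arrowheads displayed in \eqref{eq:witness} are present in $\cG$.

\begin{lemma}[Invariance]\label{lem:inv}\leavevmode
\begin{enumerate}
\item The middle node of an unshielded path $\langle A,V,W\rangle$ is of definite status in $\cG$, and has that status in every member.
\item If $U\to W$ has a firm witness in some member, then $U\to W$ is a visible edge of $\cG$.
\item If, in addition, $V\sto U$ is in $\cG$ and $V$ is adjacent to $W$, then $V$ is of definite status on $\langle U,V,W\rangle$ in $\cG$.
\end{enumerate}
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:inv}}
For (ii) and (iii), write the witness as in \eqref{eq:witness} and put $A=U_0$. In all three parts, some set $\bS$ separates $A$ and $W$ in every member, and so blocks all walks between them (Lemma~\ref{lem:walk}). Consider such a walk in any member, and suppose that its interior entries before the last are colliders and lie in $\bS$. Since the walk is blocked,
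\begin{equation}\label{eq:last}
\text{the last interior entry is a non-collider if and only if it lies in }\bS.
\end{equation}

(i) By \eqref{eq:last}, $V$ has the same status in all members. If it is a collider, $\cG$ shows both arrowheads. If it is not, an arrowhead of $\cG$ at $V$ on one edge forces a tail on the other edge in all members. So $\cG$ shows a tail or two circles.

(ii) Apply \eqref{eq:last} to $\langle U_0,\dots,U_i,W\rangle$ for $i=1,\dots,k$ in turn. The given member has $U_i\to W$, so $U_i\in\bS$. By firmness, \eqref{eq:last} then makes $U_i$ a non-collider in every member, and $U_{i-1}\sto U_i$ forces $U_i\to W$. So the walk is a witness in $\cG$.

(iii) By \eqref{eq:last}, $V$ has the same status on $\langle U_0,\dots,U_k,V,W\rangle$ in all members. If it is a collider, it is one in $\cG$. Otherwise each member has $V\to W$ or $V\to U\to W$, and thus $V\to W$ by \eqref{eq:anc}. Then $V\to W$ is in $\cG$.
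\end{proofof}

By (i), any node of definite status on a path in $\cG$ has that status in every member.

\section{Proofs for Section~\ref{sec:main}}\label{app:main}

Figure~\ref{fig:structure} shows where each lemma of Section~\ref{sec:main} acts.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
\node (g) at (0,0) {CPDAG, PAG};
\node (m) at (4,0) {member};
\node (d) at (8,0) {represented DAG};
\node (f) at (12,0) {formula \eqref{eq:adj}};
\draw[->] (g) to[bend left=18] node[above]{Lemma~\ref{lem:class}} (m);
\draw[->] (m) to[bend left=18] node[above]{Lemma~\ref{lem:latent}} (d);
\draw[->] (d) to[bend left=18] node[above]{Lemma~\ref{lem:dagsound}} (f);
\draw[->] (f) to[bend left=18] node[below]{Lemma~\ref{lem:dagcomplete}} (d);
\draw[->] (d) to[bend left=18] node[below]{Lemma~\ref{lem:magcomplete}} (m);
\draw[->] (m) to[bend left=18] node[below]{Lemma~\ref{lem:transfer}} (g);
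\end{tikzpicture}
\caption{Soundness (upper arrows) and completeness (lower arrows) in Theorem~\ref{thm:main}.}
\label{fig:structure}
\end{figure}

Passing from a MAG to its PAG through an extremal open path is an idea of \citet{zhang06}. Overlapping discriminating paths, which underlie Step~2 below, are also analyzed there and by \citet{ali09}. Here one weight replaces Zhang's two-stage minimization, and \eqref{eq:first} keeps track of non-causality.

\begin{proofof}{Lemma~\ref{lem:class}}
Let $\cM$ be a member with a biasing walk. Edges, statuses and ancestors refer to $\cM$ unless $\cG$ is named. The set $\bF=\Forb(\cG)$ contains the descendants of its elements, so $\bF\cap\An(\bZ)=\emptyset$. For an open proper walk from $\bX$ to $\bY$,
\begin{equation}\label{eq:first}
\text{the walk is directed}\iff\text{its first edge is }X\to V\text{ with }V\in\bF.
\end{equation}
Indeed, a directed walk is a possibly directed path in $\cG$. Conversely, a walk with such a first edge has no collider, since its first collider would lie in $\bF\cap\An(\bZ)$, and so it is directed. By amenability, \eqref{eq:first} implies:
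\begin{equation}\label{eq:nostart}
\begin{gathered}
\text{no proper possibly directed path from $\bX$ to $\bY$ in $\cG$}\\
\text{shares its first edge with a biasing walk.}
\end{gathered}
\end{equation}

Give each node $V$ the weight $|\De(V)|$, and each walk the total weight of its entries. A walk becomes lighter if we delete entries or replace an entry by one of its children. Let $p=\langle V_0,\dots,V_n\rangle$ be a lightest biasing walk. It is a path by Lemma~\ref{lem:walk}(i) and \eqref{eq:first}, and it is non-causal in $\cG$ by \eqref{eq:nostart}. We show that it is of definite status and open in $\cG$.

Call $i\in\{1,\dots,n-1\}$ \emph{indefinite} if $V_i$ is not of definite status on $p$ in $\cG$. Say that $i$
\begin{itemize}[itemsep=1pt]
\item \emph{leans left} if, for some indefinite $k<i$, all of $V_k,\dots,V_{i-1}$ are colliders on $p$ and parents of $V_{i+1}$;
\item \emph{leans right} if, for some indefinite $k>i$, all of $V_{i+1},\dots,V_k$ are colliders on $p$ and parents of $V_{i-1}$.
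\end{itemize}

\emph{Step 1: every indefinite index leans left or right.} Suppose that $i$ is indefinite and does neither. By Lemma~\ref{lem:inv}(i), $V_{i-1}$ and $V_{i+1}$ are adjacent. We first find $j<i<l$ such that $p'=\langle V_0,\dots,V_j,V_l,\dots,V_n\rangle$ is an open path.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $V_{i-1}$ is a collider on $p$ and a parent of $V_{i+1}$. Put $l=i+1$, and take $j$ from Lemma~\ref{lem:shortcut}, applied to $p(V_0,V_{i-1})$ and $W=V_{i+1}$. Since $i$ does not lean left, $V_{j+1},\dots,V_{i-1}$ are colliders in $\cG$. If $p(V_j,V_{i-1})$ were a witness, it would be firm, and $V_i$ would be of definite status by Lemma~\ref{lem:inv}(iii). So $V_j\sto V_{i+1}$, and $V_j$ keeps its status on $p'$. So does $V_{i+1}$, because $V_i\sto V_{i-1}\to V_{i+1}$ forces $V_i\sto V_{i+1}$.
\item Suppose that $V_{i+1}$ is a collider on $p$ and a parent of $V_{i-1}$. The mirror image of (a) gives an open $p'$ with $j=i-1$ and $V_{j}\sfrom V_l$.
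\item Otherwise put $j=i-1$ and $l=i+1$. If $V_{i-1}$ is a collider on $p$, it stays one, as (a) does not apply. If it changes from a non-collider to a collider, then $V_{i+1}\sto V_{i-1}\to V_i$. This forces $V_{i+1}\sto V_i$, so $V_i$ is a collider on $p$ and its parent $V_{i-1}$ is in $\An(\bZ)$. The same holds for $V_{i+1}$ by symmetry, so $p'$ is open.
\end{enumerate}
The path $p'$ is proper and lighter than $p$, hence directed. This excludes (b). By \eqref{eq:first}, $p'$ and $p$ have different first edges, so $j=0$. Thus $V_0\to V_{i+1}$ is visible in $\cG$ by amenability. Moreover $V_1,\dots,V_{i-1}$ (none if $i=1$) are colliders on $p$ in $\cG$ and parents of $V_{i+1}$ in $\cM$.

By \eqref{eq:nostart}, the path $\langle V_0,V_1,V_{i+1},\dots,V_n\rangle$ is not possibly directed in $\cG$. Its part from $V_{i+1}$ on is directed in $\cM$, so one of the following holds, and each gives a contradiction.
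\begin{itemize}[itemsep=1pt]
\item $\cG$ contains $V_1\sfrom V_{i+1}$. Then $i=1$. As $V_0\to V_2\sto V_1$ is in $\cG$, no member has $V_0\leftarrow V_1$. So $V_1$ is a collider in $\cG$, and $i$ is not indefinite.
\item $\cG$ is a PAG and contains $V_0\sfrom V_1$. A witness for $V_0\to V_{i+1}$ in $\cG$, followed by $p(V_0,V_{i-1})$, is a firm witness for $V_{i-1}\to V_{i+1}$. Also $V_i\sto V_{i-1}$ is in $\cG$. By Lemma~\ref{lem:inv}(iii), $i$ is not indefinite.
\item $\cG$ is a CPDAG and contains $V_0\leftarrow V_1$. Then $V_1$ is a definite non-collider, which rules out both $i=1$ and $i>1$.
\end{itemize}
There are no other cases, since a DAG or MAG has no indefinite index.

\emph{Step 2: no index is indefinite.} Otherwise, by Step~1, the largest indefinite index leans left. Let $i$ be the smallest indefinite index that leans left, and let $k$ be the largest indefinite index below $i$. Then $k$ leans right. Put $A=V_{k-1}$ and $B=V_{i+1}$. No index between $k$ and $i$ is indefinite, so $V_k,\dots,V_{i-1}$ are colliders and parents of $B$, and $V_i$ is a collider and a parent of $A$. Hence $p(A,B)$ is inducing, and $A$ and $B$ are adjacent by Theorem~\ref{thm:basic}(ii).

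From $A\sto V_k\to B$ and $B\sto V_i\to A$, neither of $A$ and $B$ is an ancestor of the other. Therefore $A\leftrightarrow B$, $A\leftrightarrow V_k$ and $V_i\leftrightarrow B$. Replacing $p(A,B)$ by the edge $A\leftrightarrow B$ changes no status and gives a lighter biasing walk, a contradiction.

\emph{Step 3: $p$ is open in $\cG$.} The statuses on $p$ in $\cG$ and $\cM$ now agree. It remains to show that each collider $V_i\notin\bZ$ has a directed path to $\bZ$ in $\cG$. Let $V_i=C_0\to C_1\to\dots\to C_m$ be a shortest directed path from $V_i$ to $\bZ$ in $\cM$. Apply Lemma~\ref{lem:shortcut} with $W=C_1$ to both $\langle V_0,\dots,V_i\rangle$ and $\langle V_n,\dots,V_i\rangle$. If neither application gives a witness, we obtain an open walk
\[
V_0\ \cdots\ V_j\sto C_1\sfrom V_l\ \cdots\ V_n,\qquad j<i<l .
\]
This walk, or its part from the displayed $C_1$ on if $C_1\in\bX$, is biasing and lighter than $p$, which is impossible. So part of $p$ is a witness for $C_0\to C_1$. It is firm by Step~2, and $C_0\to C_1$ is in $\cG$ by Lemma~\ref{lem:inv}(ii). By \eqref{eq:anc}, a shortest directed path is unshielded. Hence, once $C_{r-1}\to C_r$ is in $\cG$, it is a firm witness for $C_r\to C_{r+1}$. By induction the whole path is directed in $\cG$.
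\end{proofof}

The next proof cuts a walk into inducing pieces, a device also used by \citet{richardson02} and \citet{zander19}. Its fact (b) is Lemma~9 of \citet{zhang08a}, stated for walks.

\begin{proofof}{Lemma~\ref{lem:latent}}
By Lemma~\ref{lem:walk}(i) with $\bS=\bV$, distinct endpoints of an inducing walk in $\cD$ are adjacent in $\cM$. We need two more facts about an inducing walk from $A$ to $B$ in $\cD$.
\begin{enumerate}[label=(\alph*)]
\item \emph{If the walk is out of $A$, then $A\ne B$ and $A\to B$ is in $\cM$.} Follow the walk until its first collider or its end. The node reached is a descendant of $A$ other than $A$. It is an ancestor of $A$ or $B$, and hence of $B$ by acyclicity.
\item \emph{If $A\to B$ is visible in $\cM$, then the walk is out of $A$.} Suppose that it is into $A$. Take a witness $\langle U_0,\dots,U_k=A\rangle$ and replace each of its edges by an inducing path in $\cD$. By (a), these paths have arrowheads at $U_1,\dots,U_k$. Append the given walk. Since $U_1,\dots,U_k\in\An(B)$, the result is an inducing walk from $U_0$ to $B$. But these nodes are distinct and non-adjacent in $\cM$.
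\end{enumerate}

Let $w$ be a strict biasing walk in $\cD$ from $X\in\bX$ to $Y\in\bY$. Cut $w$ at every visit to an observed node, counting both ends as cut points. All colliders of $w$ are observed, so the pieces are inducing. As long as some cut point is a collider on $w$ and an ancestor of a neighboring cut point, remove that cut and join its two pieces. The joined piece is again inducing. The removed point equals that neighbor or is its parent in $\cM$. So at every stage,
\begin{equation}\label{eq:reach}
\begin{gathered}
\text{each observed node of $w$ has a directed path in $\cM$ to a cut point,}\\
\text{using only nodes of $w$.}
\end{gathered}
\end{equation}

When the process stops, list the cut points in order and merge immediate repetitions. This gives a proper walk $w'$ from $X$ to $Y$ in $\cM$. A cut point that is a collider on $w$ lies in $\bZ$. It is an ancestor of neither neighbor, so it is not merged and is a collider on $w'$. A cut point that is a non-collider on $w$ lies outside $\bZ$. One of its pieces is out of it, so by (a) it is not a collider on $w'$. Thus $w'$ is open.

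Suppose that $w'$ is directed. Its first edge is visible by amenability, so $w$ is out of $X$ by (b). As $w$ is not directed, it has a first collider $C\in\bZ$, and $w$ is directed up to $C$. In $\cM$ we thus have directed paths from $X$ to $C$, from $C$ to a cut point by \eqref{eq:reach}, and from there along $w'$ to $Y$. All three use only nodes of $w$, so together they form a proper causal path through $C\in\bZ$. This contradicts the hypothesis. Hence $w'$ is biasing.
\end{proofof}

The two DAGs in the next proof are the canonical DAG of \citet{richardson02} and its extension by \citet[Lemma~10]{zhang08a}. Reducing completeness for MAGs to such DAGs follows \citet{zander19}.

\begin{proofof}{Lemma~\ref{lem:magcomplete}}
Let $\bZ$ be an adjustment set in the MAG $\cM$. Form the DAG $\cD$ by replacing each bi-directed edge of $\cM$ by a new latent parent of its two ends. For an invisible edge $A\to B$ of $\cM$, form $\cD_{AB}$ by adding to $\cD$ one more latent parent $L$ of $A$ and $B$.

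We check that both DAGs have the MAG $\cM$. They have the same ancestral relations on $\bV$ as $\cM$, and each edge of $\cM$ gives an inducing path. Conversely, take an inducing path in either DAG and read its latent nodes as bi-directed edges. We get an inducing path of $\cM$, except that it may use an extra edge $A\leftrightarrow B$. In that case, traverse it so that $A$ comes before $B$. If $A$ is the first node, use $A\to B$ instead. If not, apply Lemma~\ref{lem:shortcut} with $W=B$ to the part that ends in $A$. There is no witness, so we can pass from an earlier node directly into $B$ without changing any status. In all cases $\cM$ has an inducing path with the same endpoints, and these are adjacent by Theorem~\ref{thm:basic}(ii).

So $\bZ$ is an adjustment set in these DAGs, and satisfies the criterion there by Lemma~\ref{lem:dagcomplete}. Directed paths of $\cM$ are present in $\cD$, and an open proper non-causal path of $\cM$ gives one in $\cD$. Hence the forbidden set and blocking conditions hold in $\cM$. Finally, suppose that a proper causal path $A\to B\to\dots\to Y$ of $\cM$ starts with an invisible edge. It avoids $\bZ$, so $A\leftarrow L\to B\to\dots\to Y$ violates the blocking condition in $\cD_{AB}$. Hence $\cM$ is amenable.
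\end{proofof}

The next proof opens with a short derivation of Lemma~B.1 of \citet{zhang08b}. The shortening of a witness and the treatment of the forbidden set follow \citet[Appendix~B]{perkovic18}. Their longest case analysis for amenability is avoided by rooting a member at both ends of the first edge.

\begin{proofof}{Lemma~\ref{lem:transfer}}
If $\langle A,B,C\rangle$ is possibly directed in $\cG$, then $C\sto A$ is not in $\cG$. Indeed, if $A\circany B$, Theorem~\ref{thm:orient}(i) would give $C\sto B$. If $A\to B$, a member with $B\to C$ would violate \eqref{eq:anc}. So a possibly directed path stays possibly directed when we delete a node whose two neighbors are adjacent, and we can shorten it until it is unshielded. By Lemma~\ref{lem:inv}(i), it then has no collider in any member. Hence
\begin{equation}\label{eq:unsh}
\begin{gathered}
\text{an unshielded possibly directed path from $V$ is directed in each member}\\
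\text{in which it is out of $V$, in particular in each member rooted at $V$.}
\end{gathered}
\end{equation}

\emph{Amenability.} Suppose that it fails, and let $p=\langle X,V_1,\dots,V_n\rangle$ be a shortest proper possibly directed path from $\bX$ to $\bY$ that does not start with a visible edge. Then $p(V_1,V_n)$ is unshielded.

First let $X\circcirc V_1$. We claim that $p$ is directed in a member rooted at $X$. This follows from \eqref{eq:unsh} if $n=1$, or if $V_1\to V_2$ or $V_1\circto V_2$ is in $\cG$. If $V_1\circcirc V_2$, then $X$ and $V_2$ are non-adjacent: otherwise minimality would give $X\to V_2$, and Theorem~\ref{thm:orient}(i) would give $X\sto V_1$. So $p$ is unshielded, and \eqref{eq:unsh} applies again. By the forbidden set condition in this member, $p$ avoids $\bZ$. But in a member rooted at $V_1$, the path $p$ reads $X\leftarrow V_1\to\dots\to V_n$ and violates the blocking condition.

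Otherwise $\cG$ is a PAG that contains $X\sto V_1$. By Theorem~\ref{thm:orient}(i), an arrowhead from $X$ propagates along $\circcirc$ edges. A path of such edges from $V_1$ to $X$ would thus have an arrowhead on its last edge, so $X$ and $V_1$ lie in different circle components. Let $\cM$ be rooted at both. Then $p$ is directed in $\cM$ by \eqref{eq:unsh}. Since $\cM$ is amenable, $X\to V_1$ has a witness in $\cM$. Let $\langle U_0,\dots,U_k=X\rangle$ be a shortest one. By Lemma~\ref{lem:inv}(ii), it is not firm.

The arrowheads of $\cM$ that are missing in $\cG$ belong to directed edges that are $\circcirc$ in $\cG$, and none of them is at $X$. So $k\ge2$, $\cM$ contains $U_0\to U_1$, and $\cG$ contains $U_0\circcirc U_1\leftrightarrow U_2$. Theorem~\ref{thm:orient}(i) gives $U_2\sto U_0$. In $\cM$ this edge is bi-directed, because $U_2\to U_0\to U_1\leftrightarrow U_2$ would violate \eqref{eq:anc}. Deleting $U_1$ therefore leaves a shorter witness, a contradiction.

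\emph{Forbidden set.} Let $Z\in\Forb(\cG)$. By amenability, $Z$ is a possible descendant of the second node $V$ of a proper possibly directed path $X\to V\cdots Y$ from $\bX$ to $\bY$. Shorten the paths from $V$ to $Y$ and from $V$ to $Z$ until they are unshielded. By \eqref{eq:unsh}, both are directed in a member $\cM$ rooted at $V$. So $Z\in\Forb(\cM)$, and $Z\notin\bZ$.

\emph{Blocking.} An open proper definite status non-causal path of $\cG$ is open, proper and non-causal in every member. So there is none from $\bX$ to $\bY$.
\end{proofof}

\section{Adjustment Criterion for DAGs}\label{app:dag}

The set $\bO$ below is a variant of the optimal adjustment set of \citet{henckel22}; see also \citet{rotnitzky20}. These authors use its separation from $\bX$ to compare the efficiency of valid adjustment sets. We use it to prove validity itself.

\begin{proofof}{Lemma~\ref{lem:dagsound}}
Let $\bC$ be the set of nodes outside $\bX$ on proper causal paths, so that $\bC\cap\bZ=\emptyset$. Put
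\[
\bO=(\Pa(\bC)\cup\bY)\setminus(\bC\cup\bX),\qquad \bO'=\bO\setminus\bZ .
\]
Then $\bY\subseteq\bC\cup\bO'$. Each $O\in\bO$ has a directed path $d_O$ to $\bY$, possibly of length zero, whose other nodes are in $\bC$. We make three observations.
\begin{enumerate}[label=(\alph*)]
\item \emph{No node of $\bX\cup\bZ$ descends from $\bC$.} Otherwise let $W\to\dots\to S$ be a shortest directed path from $\bC$ to $\bX\cup\bZ$, and let $X\to\dots\to W\to\dots\to Y$ be a proper causal path through $W$. If $S\in\bZ$, then
\[
X\to\dots\to W\to\dots\to S\leftarrow\dots\leftarrow W\to\dots\to Y
\]
is a strict biasing walk. If $S\in\bX$, its part from $S$ on is one.
\item \emph{No node $O\in\bO$ descends from $\bX$.} Otherwise a proper directed path from $\bX$ to $O$, followed by $d_O$, would put $O$ in $\bC$.
\item \emph{$\bZ$ separates $\bX$ from $\bO'$.} Otherwise Lemma~\ref{lem:walk}(ii) gives a strict walk from $\bX$ to some $O\in\bO'$. Start it at its last visit to $\bX$ and append $d_O$. The result is strict and proper, and it is not directed by (b). So it is a strict biasing walk.
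\end{enumerate}

Let $f$ be consistent with $\cD$. Since $\Pa(\bC)\subseteq\bC\cup\bX\cup\bO$, we may write
\[
k(\bc\mid\bx,\bo)=\prod_{V\in\bC}f(v\mid\mathrm{pa}(v)).
\]
Let $\mathbf N$ be the complement of $\De(\bC)$. It contains $\bX\cup\bZ\cup\bO$ by (a) and (b). Both $\mathbf N$ and $\mathbf N\cup\bC$ are ancestral, so $f(\bc,\mathbf n)=k(\bc\mid\bx,\bo)f(\mathbf n)$. With (c) and Theorem~\ref{thm:basic}(i), this gives
\begin{equation}\label{eq:obs}
f(\bc,\bo'\mid\bx,\bz)\,f(\bz)=k(\bc\mid\bx,\bo)\,f(\bo'\mid\bx,\bz)\,f(\bz)=k(\bc\mid\bx,\bo)\,f(\bo',\bz).
\end{equation}
By (b), the ancestral set $\An(\bO)$ is disjoint from $\bX\cup\bC$. All parents of nodes in $\An(\bO)\cup\bC$ lie in this set or in $\bX$. Integrate all other variables out of \eqref{eq:trunc}, children before parents, and then integrate out $\An(\bO)\setminus\bO$. This leaves
\begin{equation}\label{eq:int}
f(\bc,\bo\mid do(\bx))=k(\bc\mid\bx,\bo)\,f(\bo).
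\end{equation}
Integrating $\bZ\setminus\bO$ out of the right-hand side of \eqref{eq:obs} gives the right-hand side of \eqref{eq:int}. So, for fixed $\bx$, the two left-hand sides have the same marginal on $\bY$. This is \eqref{eq:adj}.
\end{proofof}

A \emph{linear model} on a DAG sets $V=\sum_{U\in\Pa(V)}\lambda_{UV}U+\epsilon_V$, where the errors $\epsilon_V$ are independent centered Gaussians of positive variance. Its density is consistent with the DAG, also when some coefficients vanish. The next lemma is the classical completeness of d-separation \citep{geiger88,meek95b}. We include a proof, based on the well-known weak transitivity of Gaussian independence.

\begin{lemma}\label{lem:gauss}
Let $A,B\notin\bS$ be distinct nodes of a DAG that are not separated by $\bS$. With unit error variances, $\Cov(A,B\mid\bS)$ is a non-zero rational function of the edge coefficients.
\end{lemma}

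\begin{proofof}{Lemma~\ref{lem:gauss}}
We use induction on $|\bS|$. Coefficients can be set to zero, so we may assume that deleting any edge would make $\bS$ separate $A$ and $B$. Then every strict walk from $A$ to $B$ given $\bS$ uses all edges. Let $w$ be one. If $w$ has no collider, the nodes of $\bS$ are isolated and $A$, $B$ have a common ancestor. Unit coefficients then give $\Cov(A,B\mid\bS)=\Cov(A,B)>0$.

Otherwise let $C$ be a collider on $w$, and put $\bS'=\bS\setminus\{C\}$. Every visit of $w$ to $C$ is a collider, so $C$ has no children. A strict walk from $A$ to $B$ given $\bS'$ would therefore avoid $C$. It would be strict given $\bS$ without using all edges, so none exists. Hence $\Cov(A,B\mid\bS')=0$ by Theorem~\ref{thm:basic}(i), and
\[
\Cov(A,B\mid\bS)=-\frac{\Cov(A,C\mid\bS')\,\Cov(C,B\mid\bS')}{\Var(C\mid\bS')} .
\]
The parts of $w$ up to its first visit and from its last visit to $C$ are strict given $\bS'$. By induction, both factors in the numerator are non-zero rational functions.
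\end{proofof}

In the second case below, $\cD'$ is the proper back-door graph of \citet{zander14}.

\begin{proofof}{Lemma~\ref{lem:dagcomplete}}
Every DAG $\cD$ is amenable. Consider a linear model on $\cD$ and a node $Y\in\bY$. We have $E[Y\mid do(\bx)]=\tau^T\bx$, where $\tau_X$ is the sum, over the proper causal paths from $X$ to $Y$, of the products of their coefficients. Write $E[Y\mid\bx,\bz]=\beta^T\bx+\gamma^T\bz$. Under the right-hand side of \eqref{eq:adj}, the mean of $Y$ is $\beta^T\bx$. So, if the criterion fails, it suffices to find a model and a node $Y$ with $\beta\ne\tau$.

\emph{Case 1: the forbidden set condition fails.} Then some $Z\in\bZ$ descends from the second node $W$ of a proper causal path $X\to W\to\dots\to Y$, where $W=Y$ or $W=Z$ is allowed. Give coefficient $0$ to the edges out of $X$ other than $X\to W$, and coefficient $1$ to all remaining edges. Then $\tau_X\ge1$. Let $\epsilon_X$ and $\epsilon_W$ have variance $t$, and all other errors variance $1$.

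Expand each variable in the errors. In every $V\ne X$, the errors $\epsilon_X$ and $\epsilon_W$ have the same coefficient $a_V$, the number of directed paths from $W$ to $V$. In $X$ their coefficients are $1$ and $0$. So in the residual $R=Y-\beta^T\bX-\gamma^T\bZ$ their coefficients differ by $\beta_X$. Since $a_Z\ge1$ and least squares minimizes the residual variance,
\[
\tfrac12\,t\,\beta_X^2\le\Var(R)\le\Var\Bigl(Y-\frac{a_Y}{a_Z}Z\Bigr).
\]
The variable on the right involves neither $\epsilon_X$ nor $\epsilon_W$, so the bound does not depend on $t$. For large $t$ we get $|\beta_X|<1\le\tau_X$.

\emph{Case 2: the forbidden set condition holds and the blocking condition fails.} Let $p$ be an open proper non-causal path from $X\in\bX$ to $Y\in\bY$. Obtain $\cD'$ by deleting the first edge of every proper causal path. The deleted edges point into $\Forb(\cD)$, which is closed under descendants and so disjoint from $\An(\bZ)$. Hence all directed paths to $\bZ$ survive. So does $p$: it could lose only its first edge, and in that case its first collider would lie in $\Forb(\cD)\cap\An(\bZ)$. Thus $p$ is open in $\cD'$.

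By Lemma~\ref{lem:gauss}, some linear model on $\cD'$ has $\Cov(X,Y\mid\bZ)\ne0$, and therefore $\beta\ne0$. It is also a linear model on $\cD$, in which every proper causal path has a zero coefficient. So $\tau=0\ne\beta$.
\end{proofof}

\end{document}
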